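\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}\large\bf
An elementary proof of analyticity and large time behavior\\
for the critical Burgers equation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
Iwabuchi proved that the Burgers equation with critical dissipation is uniquely
solvable for data in $B^0_{\infty,\infty}(\R)$ whose high frequencies tend to zero,
that the solution is analytic in space and time, and that for integrable data it
approaches a multiple of the Poisson kernel. We give a short and self-contained
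proof of the whole theorem, including the global regularity on which it relies.
The proof rests on a transport identity for the Poisson integral of $\partial_xu$
and on one maximum principle. It needs no paraproducts and no iteration scheme in
Besov spaces.
\end{minipage}
\end{center}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:B}
\begin{cases}
\partial_t u+\Lambda u+u\partial_xu=0, & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
where $u$ is real valued and $\Lambda=|\nabla|$ is the Fourier multiplier with
symbol $|\xi|$. Our aim is a simpler proof of the main theorem of
Iwabuchi~\cite{Iw20}, which covers solvability for rough data, analyticity and
large time behavior.

Solvability in the critical spaces $H^{1/2}$ and $\dot B^{1/p}_{p,1}$, $p<\infty$,
goes back to \cite{KNS,DDL,MW}, and analyticity in $x$ to \cite{KNS,DDL}.
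The paper \cite{Iw20} reached $B^0_{\infty,\infty}$, whose elements need not be
functions, and added analyticity in $t$. Schauder estimates with data measured in
$\dot B^0_{\infty,\infty}$ were later developed by Chen, Hu and Nguyen~\cite{CHN}.
Their applications to the Navier--Stokes and quasi-geostrophic equations with
Besov data concern dissipation of order greater than one.

Smooth solutions of \eqref{eq:B} do not blow up. This was shown by the method of
moduli of continuity in \cite{KNS,DDL,MW}. Short proofs based on nonlinear lower
bounds for $\Lambda$ are due to Constantin and Vicol~\cite{CV} and to Constantin,
Tarfulea and Vicol~\cite{CTV}.

Convergence to the Poisson kernel was obtained in \cite{Iw15} for small data and
in \cite{Iw20} for large data. Bounded data with limits at infinity lead instead
to self-similar profiles, see Alibaud, Imbert and Karch~\cite{AIK} and Albritton
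and Beekie~\cite{AB}.

\vskip2mm
\noindent{\bf Definition} (Besov spaces).
Let $\widehat\psi$ be smooth, real and even, equal to $1$ for $|\xi|\le1$ and to
$0$ for $|\xi|\ge2$. Put
$\widehat\phi_j(\xi)=\widehat\psi(2^{-j}\xi)-\widehat\psi(2^{1-j}\xi)$ for
$j\in\mathbb Z$. Writing $\|\cdot\|_p$ for the norm of $L^p(\R)$, we set
\begin{align*}
\|f\|_{B^s_{\infty,\infty}}&=\|\psi*f\|_\infty+\sup_{j\ge1}2^{sj}\|\phi_j*f\|_\infty,\\
\|u\|_{\widetilde L^r(0,T;B^s_{\infty,\infty})}&=\|\psi*u\|_{L^r(0,T;L^\infty)}
+\sup_{j\ge1}2^{sj}\|\phi_j*u\|_{L^r(0,T;L^\infty)},
\end{align*}
and
\[
X_T=C([0,T];B^0_{\infty,\infty})\cap\widetilde L^\infty(0,T;B^0_{\infty,\infty})
\cap\widetilde L^1(0,T;B^1_{\infty,\infty}).
\]

For $u\in X_T$, H\"older's inequality in time gives
$\|\phi_j*u\|_{L^2(0,T;L^\infty)}\le C2^{-j/2}$. Summing over $j$, we find
\begin{equation}\label{emb}
X_T\subset L^2(0,T;C^{1/4}),
\end{equation}
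where $C^{1/4}$ is the space of bounded H\"older functions of exponent $1/4$.
So $u^2$ is well defined. We understand \eqref{eq:B} in the sense of
distributions: for every Schwartz function $\varphi$,
\begin{equation}\label{weak}
\varphi*u(t)=\varphi*u_0-\int_0^t\Big((\Lambda\varphi)*u+\frac12\varphi'*u^2\Big)d\tau .
\end{equation}
The Poisson kernel is $P_r(x)=r/(\pi(r^2+x^2))$.

\begin{thm}[{\cite[Theorem 1.1]{Iw20}}]\label{thm}
Assume that
\begin{equation}\label{data}
u_0\in B^0_{\infty,\infty}(\R),\qquad\lim_{j\to\infty}\|\phi_j*u_0\|_\infty=0 .
\end{equation}
{\rm(i)} Problem \eqref{eq:B} has a global solution $u$ which, for every $T>0$,
belongs to $X_T$ and is the only solution in $X_T$. It is real analytic on
$(0,\infty)\times\R$, and $\lim_{j\to\infty}\|\phi_j*u(t)\|_\infty=0$ for each $t>0$.

\noindent{\rm(ii)} If also $u_0\in L^1(\R)$, then $u(t)\in L^1(\R)$ for all
$t\ge0$. For $1\le p\le\infty$,
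\begin{equation}\label{asym}
\lim_{t\to\infty}t^{1-\frac1p}\Big\|u(t)-P_t\int_\R u_0(y)\,dy\Big\|_p=0,
\end{equation}
and for each $\alpha>0$ there is a constant $C$ such that
\begin{equation}\label{decay}
\||\nabla|^\alpha u(t)\|_p\le Ct^{-(1-\frac1p)-\alpha}\qquad(t\ge1).
\end{equation}
\end{thm}

\noindent{\bf Remark.}
In \cite{Iw20}, part (i) is stated for some $T>0$, and the solution is continued
by quoting global regularity. Here the continuation is proved as well. We do not
treat the companion result of \cite{Iw20} on the quasi-geostrophic equation.

\vskip2mm
We now describe the proof and compare it with that of \cite{Iw20}, the only
earlier one we know. That proof combines a paraproduct iteration in
Chemin--Lerner spaces, a frequency localized maximum principle extending
\cite{WZ}, an induction over both the iterates and the space-time derivatives,
and maximal regularity estimates. It also quotes global regularity and the
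asymptotic analysis of \cite{Iw15}. We replace these steps by four observations.

\begin{enumerate}
\item For fixed $\sigma$, the function $P_{\sigma-t}*\partial_xu(t)$ solves a
transport equation whose source is quadratic in the \emph{increments} of $u$.
The size of $u$ does not enter. Integration along characteristics gives the only
estimate needed for rough data (Proposition~\ref{prop:key}).
\item The nonlinear maximum principle, applied to $\partial_x^ku$, gives factorial
bounds by a single induction on $k$. The Taylor series in $t$ then provides both
time analyticity and the existence of approximate solutions.
\item The same maximum principle, applied to increments of a primitive of the
difference of two solutions, gives uniqueness with no smallness condition.
\item Decay of derivatives in $L^1$ follows from decay in $L^\infty$, because
$\|\partial_x^ku\|_2^2\le\|u\|_1\|\partial_x^{2k}u\|_\infty$ and the nonlinearity
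is quadratic.
\end{enumerate}

Several ingredients are borrowed, although we prove each in the form we use.
The lower bound for $\Lambda$ in Proposition~\ref{prop:max} is that of
\cite[Theorem 2.1]{CV}. Supremum norms are differentiated in time as in
\cite{CC,WZ,Iw20}. The propagation of a small H\"older exponent in
Proposition~\ref{prop:global} is the argument of \cite[Section 3]{CTV}. The
$L^\infty$ decay and the convexity inequality for $\Lambda$ come from C\'ordoba
and C\'ordoba~\cite{CC}, and \cite{Iw20} also uses this decay to reach the regime
of small solutions. Observation (1) is related to the freezing of a drift along
its flow in Schauder theory~\cite{CMP} and to the commutator identity of
Constantin, E and Titi~\cite{CET}. The description of smoothness by Poisson
integrals \cite[Chapter V]{St}, the Cauchy--Kovalevskaya majorant method, and the
passage from a conservation law to its primitive are classical. Beyond textbook
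analysis, including Bernstein's inequalities, no result is used without proof.

Section 2 contains the maximum principle and some elementary inequalities.
Part (i) of the theorem is proved in Section 3, and part (ii) in Section 4.

\section{Preliminary}

We write $\delta_hf(x)=f(x+h)-f(x)$, and $C_b^k$ for the functions with bounded
continuous derivatives up to order $k$. A solution of \eqref{eq:B} on a time
interval $I$ is called \emph{regular} if it is smooth on $I\times\R$ and it and
each of its derivatives are bounded there.

For $f\in C^2_b(\R)$ we have
\begin{equation}\label{Lam}
\Lambda f(x)=\frac1{2\pi}\int_\R\frac{2f(x)-f(x+y)-f(x-y)}{y^2}\,dy .
\end{equation}
Since $\int_\R\min(a,by^2)\,y^{-2}dy=4\sqrt{ab}$ for $a,b\ge0$, it follows that
\begin{equation}\label{Lam2}
\|\Lambda f\|_\infty\le2\|f\|_\infty^{1/2}\|f''\|_\infty^{1/2}.
\end{equation}
The Poisson kernel satisfies $P_r*P_s=P_{r+s}$ and $\partial_rP_r=-\Lambda P_r$,
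and $P_0*$ stands for the identity. The explicit formula gives
\begin{equation}\label{Poi}
|P_r'|\le\frac{P_r}r,\qquad|\Lambda P_r|\le\frac{P_r}r,\qquad
\int_\R|P_r''(h)||h|^a\,dh\le Cr^{a-2}\quad(0\le a\le2).
\end{equation}

In the next proposition $z=(x,h)\in\R^2$ and $\Lambda$ acts on $x$ only.
Functions independent of $h$ are allowed.

\begin{prop}[Maximum principle]\label{prop:max}
Let $f\in W^{1,1}(0,T;C_b(\R^2))$. Suppose that for almost every $t$ we have
$f(t)\in C_b^2(\R^2)$, the vector field $b(t)$ is bounded, and
\[
\partial_tf+b\cdot\nabla f+\Lambda f=F .
\]
Then $m(t)=\sup_z|f(t,z)|$ is absolutely continuous, and the following hold for
almost every $t$.

\noindent{\rm(i)} $m'(t)\le\sup_z|F(t,z)|$.

\noindent{\rm(ii)} If $f=\partial_xg$ with $|g(t,x,h)|\le G(t,h)$ and $G>0$, then
there are points $z_n$ with $|f(t,z_n)|\to m(t)$ and
\[
m'(t)\le\limsup_{n\to\infty}\Big(|F|-\frac{f^2}{4G}\Big)(t,z_n).
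\]
\end{prop}

\begin{proof}
Absolute continuity follows from the triangle inequality. Fix $t\in(0,T)$ at
which the hypotheses hold and both $m$ and $f:[0,T]\to C_b$ are differentiable.
If $m(t)=0$, then $m'(t)=0$ and there is nothing to prove. Otherwise, changing
the signs of $f,F,g$ if necessary, choose $z_n=(x_n,h_n)$ with $f(t,z_n)>0$ and
$\eps_n:=m(t)-f(t,z_n)\to0$. As $\tau\downarrow0$ we have, uniformly in $n$,
\[
m(t-\tau)\ge f(t-\tau,z_n)=f(t,z_n)-\tau\,\partial_tf(t,z_n)+o(\tau).
\]
Letting $n\to\infty$ and then $\tau\to0$ gives
$m'(t)\le\liminf_n\partial_tf(t,z_n)$.

We now omit $t$. Since $f\le m$ and $\nabla^2f$ is bounded, $\nabla f(z_n)\to0$ and
\[
D_n(y):=2f(z_n)-f(x_n+y,h_n)-f(x_n-y,h_n)\ge-\min(2\eps_n,Cy^2).
\]
By \eqref{Lam}, for every $r>0$,
\[
\Lambda f(z_n)-\frac{(f-P_r*f)(z_n)}r
=\frac1{2\pi}\int_\R D_n(y)\Big(\frac1{y^2}-\frac1{r^2+y^2}\Big)dy\ge-C\sqrt{\eps_n},
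\]
with $C$ independent of $r$ and $n$. Letting $r\to\infty$ gives
$\Lambda f(z_n)\ge-C\sqrt{\eps_n}$. In case (ii) we have
$|P_r*f|=|P_r'*g|\le G/r$, and the choice $r=2G(h_n)/f(z_n)$ gives
$\Lambda f(z_n)\ge f(z_n)^2/(4G(h_n))-C\sqrt{\eps_n}$. Inserting these bounds
into the equation proves (i) and (ii).
\end{proof}

\begin{lem}\label{lem:N}
Let $f\in C_b^\infty(\R)$ and $N(r)=\|P_r*f'\|_\infty$. Then $N$ is nonincreasing,
and with an absolute constant $C$,
\[
\|\delta_hf\|_\infty\le C\int_0^{|h|}N(r)\,dr,\qquad
\|\phi_j*f\|_\infty\le C2^{-j}N(2^{-j}).
\]
\end{lem}

\begin{proof}
Monotonicity follows from the semigroup property. Since
$\Lambda^2=-\partial_x^2$, the derivative of $(1+\rho\Lambda)P_\rho*f$ in $\rho$
is $\rho P_\rho''*f$. Hence
\[
f=(1+r\Lambda)P_r*f-\int_0^r\rho\,P_\rho''*f\,d\rho .
\]
Split each Poisson kernel as $P_\rho=P_{\rho/2}*P_{\rho/2}$ and use \eqref{Poi}.
The first term has Lipschitz constant at most $3N(r/2)$, and the integrand is
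bounded by $2N(\rho/2)$. Taking $r=|h|$ proves the first inequality.

For the second, $\phi_j*f=k_j*P_{2^{-j}}*f'$ with
$\widehat k_j(\xi)=\widehat\phi_j(\xi)e^{2^{-j}|\xi|}/(i\xi)$, and
$\|k_j\|_1=C2^{-j}$ by scaling.
\end{proof}

Finally, we use the standard weights $w_n=n!/(n+1)^2$. They satisfy $w_0=1$,
$w_1=1/4$ and
\begin{equation}\label{w}
\frac n4\le\frac{w_n}{w_{n-1}}\le n,\qquad
\sum_{p=0}^n\binom npw_pw_{n-p}\le7w_n .
\end{equation}
Indeed, the sum equals
$\frac{n!}{(n+2)^2}\sum_p\big(\frac1{p+1}+\frac1{n-p+1}\big)^2$, and
$4\sum_{p\ge1}p^{-2}<7$.

\section{Solvability and analyticity for the Burgers equation}

We first derive estimates for regular solutions. The following one is the heart
of the proof.

\begin{prop}\label{prop:key}
There is an absolute constant $\eps_0\in(0,1/2]$ with the following property.
Let $u$ be a regular solution on $[0,s]$, let $0<\eta\le\eps_0$, and suppose that
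\begin{equation}\label{hyp}
r\|P_r*\partial_xu(0)\|_\infty\le\eta\qquad(0<r\le s).
\end{equation}
Then, with an absolute constant $C$,
\begin{align}
(t+r)\|P_r*\partial_xu(t)\|_\infty&\le2\eta
&&(t,r\ge0,\ t+r\le s),\label{key}\\
\|\delta_hu(t)\|_\infty&\le C\eta\Big(\log\Big(1+\frac{|h|}t\Big)+\frac{|h|}s\Big)
&&(0<t\le s,\ h\in\R).\label{inc}
\end{align}
\end{prop}

\begin{proof}
Put $N(t,r)=\|P_r*\partial_xu(t)\|_\infty$ and
\[
A(\sigma)=\max\{(t+r)N(t,r):\ t,r\ge0,\ t+r\le\sigma\},\qquad0\le\sigma\le s .
\]
Since $u$ is regular, $N$ is continuous. So $A$ is continuous and nondecreasing,
and $A(0)=0$.

Fix $\sigma\in(0,s]$ and let $0<t\le\sigma$. If $r\le\sigma-t$, then
$N(t,r)\le A(\sigma)/(t+r)$. For larger $r$ we have
$N(t,r)\le N(t,\sigma-t)\le A(\sigma)/\sigma$. Lemma~\ref{lem:N} therefore gives
\begin{equation}\label{inc2}
\|\delta_hu(t)\|_\infty\le CA(\sigma)\Big(\log\Big(1+\frac{|h|}t\Big)+\frac{|h|}\sigma\Big).
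\end{equation}

Let $q(t)=P_{\sigma-t}*\partial_xu(t)$ for $0\le t<\sigma$. The dissipation
cancels against the time derivative of the kernel, so
$\partial_tq=-\frac12P_{\sigma-t}''*u^2$. The kernel $P''_{\sigma-t}$ is even with
integral zero, and $P''_{\sigma-t}*u=\partial_xq$. Expanding the square below, we
obtain the identity
\begin{equation}\label{id}
\partial_tq+u\,\partial_xq=-\frac12\int_\R P_{\sigma-t}''(h)\,(\delta_hu)^2\,dh .
\end{equation}
We bound the right side by \eqref{inc2} and \eqref{Poi}. For $t\le\sigma/2$ use
$\log(1+y)\le4y^{1/4}$, and for $t\ge\sigma/2$ use $\log(1+y)\le y$. In both cases
the right side is at most $CA(\sigma)^2t^{-1/2}\sigma^{-3/2}$ in absolute value.
Integration of \eqref{id} along the characteristics $\dot x=u(t,x)$ yields
\[
\sigma N(t,\sigma-t)\le\sigma N(0,\sigma)+C_1A(\sigma)^2\le\eta+C_1A(\sigma)^2
\]
with an absolute constant $C_1\ge1$. By continuity this also holds for
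$t=\sigma$. As $A$ is nondecreasing, it follows that
\[
A(\sigma)\le\eta+C_1A(\sigma)^2\qquad(0\le\sigma\le s).
\]
Take $\eps_0=1/(8C_1)$. Then $A$ cannot take the value $1/(2C_1)$, so it stays
below that value, and $A\le\eta+A/2$. This is \eqref{key}, and \eqref{inc}
follows from \eqref{inc2}.
\end{proof}

\begin{prop}\label{prop:der}
Under the hypotheses of Proposition~\ref{prop:key}, and with $K=352$,
\[
\|\partial_x^ku(t)\|_\infty\le\mu_k(t):=8\eta K^{k-1}w_k\,t^{-k}
\qquad(k\ge1,\ 0<t\le s).
\]
\end{prop}

\begin{proof}
Write $m_k(t)=\|\partial_x^ku(t)\|_\infty$. The case $k=1$ is \eqref{key} with
$r=0$. Let $k\ge2$ and assume $m_j\le\mu_j$ for $1\le j<k$. The function
$f=\partial_x^ku$ solves
\[
\partial_tf+u\partial_xf+\Lambda f=F
:=-\frac12\sum_{j=1}^k\binom{k+1}j\partial_x^ju\,\partial_x^{k+1-j}u .
\]
Consider a time at which $m_k>\mu_k$. Each term of $F$ contains at most one
factor of order $k$, so by \eqref{w} and $\eta\le1/2$,
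\[
\|F\|_\infty\le\frac{m_k}{2\mu_k}\sum_{j=1}^k\binom{k+1}j\mu_j\mu_{k+1-j}
\le28\eta\,\frac{w_{k+1}}{w_k}\,\frac{m_k}t\le\frac{21k}t\,m_k .
\]
At such a time we also have
\[
\frac{m_k^2}{4\mu_{k-1}}\ge\frac{\mu_k}{4\mu_{k-1}}\,m_k
\ge\frac{Kk}{16t}\,m_k=\frac{22k}t\,m_k .
\]
Proposition~\ref{prop:max}\,(ii), with $g=\partial_x^{k-1}u$ and $G=\mu_{k-1}$,
gives $m_k'\le-km_k/t$ at almost all of these times. Thus $(t^km_k)'\le0$ almost
everywhere on the set where $t^km_k$ exceeds the constant $t^k\mu_k$. Since
$t^km_k$ is absolutely continuous and vanishes at $t=0$, this set is empty.
\end{proof}

The next lemma converts analyticity in space into existence and analyticity in
time.

\begin{lem}\label{lem:CK}
Suppose that $\|\partial_x^kf\|_\infty\le AL^kw_k$ for all $k\ge0$, where $A,L>0$,
and put $B=(6+4A)L$. Then there is a regular solution on $[0,1/(2B)]$ with initial
value $f$. Moreover, for any regular solution with $u(t_0)=f$, the functions
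$\partial_t^ju(t_0)$ depend only on $f$, and
\[
\|\partial_t^j\partial_x^ku(t_0)\|_\infty\le AB^jL^kw_{j+k}\qquad(j,k\ge0).
\]
\end{lem}

\begin{proof}
Define $f_0=f$ and
\[
f_{j+1}=-\Lambda f_j-\frac12\partial_x\sum_{l=0}^j\binom jlf_lf_{j-l}.
\]
Differentiating the equation in $t$ shows that $\partial_t^ju(t_0)=f_j$ for every
regular solution with $u(t_0)=f$. We prove
$\|\partial_x^kf_j\|_\infty\le AB^jL^kw_{j+k}$ for all $k$ by induction on $j$.

Assume this up to $j$, and let $n=j+k+1$. By \eqref{w},
$w_{n-1}w_{n+1}\le8w_n^2$, so \eqref{Lam2} gives
$\|\Lambda\partial_x^kf_j\|_\infty\le6AB^jL^{k+1}w_n$. By the Leibniz rule,
Vandermonde's identity and \eqref{w}, the $k$-th derivative of the quadratic term
is bounded by
\[
\frac12A^2B^jL^{k+1}\sum_{l=0}^j\sum_{i=0}^{k+1}\binom jl\binom{k+1}i
w_{l+i}w_{n-l-i}\le4A^2B^jL^{k+1}w_n .
\]
The two bounds add up to $AB^{j+1}L^kw_n$, which closes the induction.

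Consequently $\sum_jt^jf_j/j!$ and all its termwise derivatives converge uniformly
on $[0,1/(2B)]\times\R$. By the recursion, the sum solves the equation.
\end{proof}

\begin{prop}\label{prop:global}
{\rm(i)} Let $u$ be a regular solution on $[0,T]$ with
$\|u(0)\|_\infty+\|\partial_xu(0)\|_\infty\le M$, where $M\ge1$, and let
$\delta>0$. There is a constant $C$, depending only on $M$ and $\delta$, such that
\[
\|\partial_t^j\partial_x^ku(t)\|_\infty\le C^{1+j+k}(j+k)!
\qquad(\delta\le t\le T,\ j,k\ge0).
\]
{\rm(ii)} Every bounded function with compactly supported Fourier transform is
the initial value of a regular solution on $[0,\infty)$.
\end{prop}

\begin{proof}
(i) Proposition~\ref{prop:max}\,(i) gives $\|u(t)\|_\infty\le M$. Put
$\alpha=1/(4M)$, $\rho=(h^2+\eps^2)^{1/2}$ with $\eps>0$, and
$f=\rho^{-\alpha}\delta_hu$. Since
$\delta_h(u\partial_xu)=u\,\partial_x\delta_hu+\delta_hu\,\partial_h\delta_hu$,
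\[
\partial_tf+u\,\partial_xf+\delta_hu\,\partial_hf+\Lambda f
=F:=-\alpha h\rho^{\alpha-2}f^2 .
\]
We have $f=\partial_xg$ for $g=\rho^{-\alpha}\int_x^{x+h}u\,dy$, and
$|g|\le G:=M\rho^{1-\alpha}$. Our choice of $\alpha$ gives $|F|\le f^2/(4G)$, so
$\sup|f|$ is nonincreasing by Proposition~\ref{prop:max}\,(ii). Initially it is at
most $2M$. Letting $\eps\to0$ we obtain $|\delta_hu|\le2M|h|^\alpha$, and hence by
\eqref{Poi}
\[
r\|P_r*\partial_xu(t)\|_\infty\le\int_\R P_r(h)\|\delta_hu(t)\|_\infty\,dh
\le CMr^\alpha\qquad(0\le t\le T).
\]
Choose $s\in(0,\delta]$ with $CMs^\alpha\le\eps_0$. For $\delta\le t\le T$, apply
Proposition~\ref{prop:der} to $u(t-s+\cdot)$ on $[0,s]$. It gives
\begin{equation}\label{unif}
\|\partial_x^ku(t)\|_\infty\le M(K/s)^kw_k\qquad(k\ge0),
\end{equation}
and Lemma~\ref{lem:CK} yields (i).

(ii) If $\operatorname{supp}\widehat f\subset[-R,R]$, then Bernstein's inequality
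and \eqref{w} give
$\|\partial_x^kf\|_\infty\le R^k\|f\|_\infty\le\|f\|_\infty(4R)^kw_k$.
Lemma~\ref{lem:CK} provides a regular solution on some interval $[0,\delta]$.
By \eqref{unif} and the same lemma, any regular solution on $[0,T]$ with this
initial value and $T\ge\delta$ can be continued by a time step independent of $T$.
The continuation is smooth at $t=T$, because the time derivatives from both sides
are determined by $u(T)$. Repeating this gives a global solution, whose
derivatives are bounded by (i).
\end{proof}

\begin{proof}[{\bf Proof of existence and analyticity in Theorem~\ref{thm}}]
In this proof constants may depend on $u_0$, but not on $n$. Let $u_n$ be a
regular solution on $[0,\infty)$, given by Proposition~\ref{prop:global}, with
\[
u_n(0)=\psi*u_0+\sum_{j=1}^n\phi_j*u_0=2^n\psi(2^n\cdot)*u_0 .
\]
Bernstein's inequalities and $\|P_r''\|_1\le Cr^{-2}$ give
\[
r\|P_r*\partial_xu_n(0)\|_\infty\le Cr\|\psi*u_0\|_\infty
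+C\sum_{j\ge1}\min\big(2^jr,(2^jr)^{-1}\big)\|\phi_j*u_0\|_\infty .
\]
For each $J$, the right side is at most
$C2^Jr+C\sup_{j>J}\|\phi_j*u_0\|_\infty$. By \eqref{data}, there is therefore a
positive nondecreasing function $\eta(s)$, tending to $0$ as $s\to0$, such that
every $u_n$ satisfies \eqref{hyp} with $\eta=\eta(s)$. Fix $s_0\in(0,1]$ with
$\eta(s_0)\le\eps_0$. Propositions~\ref{prop:key} and~\ref{prop:der} and
Lemma~\ref{lem:N} give, for $0<t\le s_0$,
\begin{gather}
\|\delta_hu_n(t)\|_\infty\le Ct^{-1/4}(1+|h|),\qquad
\|\partial_x^ku_n(t)\|_\infty\le Ct^{-k}\quad(k=1,2),\label{a1}\\
\|\phi_j*u_n(t)\|_\infty\le C\eta(t+2^{-j})\qquad\text{if }t+2^{-j}\le s_0.\label{a2}
\end{gather}

We next bound $u_n$ itself. Put $a(t)=\|\psi*u_n(t)\|_\infty$. Since $\int\psi=1$
and $\int\psi'=0$, the first bound in \eqref{a1} implies
\[
\|u_n\|_\infty\le a+Ct^{-1/4},\qquad
\|\psi'*u_n^2\|_\infty\le Ct^{-1/4}\|u_n\|_\infty .
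\]
Then \eqref{weak} with $\varphi=\psi$ gives
$a(t)\le C+C\int_0^t\tau^{-1/4}(a(\tau)+\tau^{-1/4})\,d\tau$. By Gronwall's lemma
$a\le C$, so
\begin{equation}\label{a3}
\|u_n(t)\|_\infty\le Ct^{-1/4}\qquad(0<t\le s_0).
\end{equation}
In view of \eqref{a1} and \eqref{a3}, we can apply
Proposition~\ref{prop:global}\,(i) from any small positive time, with $M$
independent of $n$. Thus, for each $\delta>0$,
\begin{equation}\label{a4}
\|\partial_t^j\partial_x^ku_n(t)\|_\infty\le C_\delta^{1+j+k}(j+k)!\qquad(t\ge\delta).
\end{equation}

By the Arzel\`a--Ascoli theorem, a subsequence converges with all derivatives,
locally uniformly on $(0,\infty)\times\R$. The limit $u$ inherits
\eqref{a1}--\eqref{a4}, and it satisfies \eqref{weak} by \eqref{a3}, \eqref{a4}
and dominated convergence. By \eqref{a4}, it is real analytic and is a regular
solution on each $[\delta,\infty)$.

It remains to check that $u\in X_T$. Continuity in $B^0_{\infty,\infty}$ for $t>0$
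follows from \eqref{a4}. By \eqref{weak} and \eqref{a3}, the functions
$\psi*(u(t)-u_0)$ and $\phi_j*(u(t)-u_0)$, for each fixed $j$, tend to zero
uniformly as $t\to0$. Hence \eqref{a2} gives, for all large $J$,
\[
\limsup_{t\to0}\|u(t)-u_0\|_{B^0_{\infty,\infty}}
\le C\eta(2^{1-J})+\sup_{j\ge J}\|\phi_j*u_0\|_\infty .
\]
The right side tends to zero as $J\to\infty$, so
$u\in C([0,T];B^0_{\infty,\infty})$. In particular
$u\in\widetilde L^\infty(0,T;B^0_{\infty,\infty})$. Combining this with the bounds
for $\partial_x^2u$ in \eqref{a1} and \eqref{a4}, we get
\[
\|\phi_j*u(t)\|_\infty\le C_T\min\big(1,(2^jt)^{-2}\big)\qquad(0<t\le T).
\]
The right side tends to zero as $j\to\infty$, and its integral in $t$ is at most
$2C_T2^{-j}$. So $u\in\widetilde L^1(0,T;B^1_{\infty,\infty})$, as required.
\end{proof}

\begin{proof}[{\bf Proof of uniqueness in Theorem~\ref{thm}}]
Let $u,\widetilde u\in X_T$ be solutions with the same data. By \eqref{emb},
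$v=u-\widetilde u$ and $b=(u+\widetilde u)/2$ belong to $L^2(0,T;C^{1/4})$.
Let $\varphi_\eps$ be a standard mollifier and $v_\eps=\varphi_\eps*v$. By
\eqref{weak}, $v_\eps\in W^{1,1}(0,T;C_b^2)$, $v_\eps(0)=0$, and
\[
\partial_tv_\eps+\Lambda v_\eps+\partial_x(bv_\eps+E)=0,\qquad
E:=\varphi_\eps*(bv)-bv_\eps .
\]
Here $\|E\|_\infty\le C\eps^{1/4}\|b\|_{C^{1/4}}\|v\|_\infty$, so
$\|E\|_{L^1(0,T;L^\infty)}\le C\eps^{1/4}$.

Put $W=\int_x^{x+h}v_\eps\,dy$ and $f=W/(1+h^2)$, which is bounded with its
derivatives in $(x,h)$. Integrate the equation over $(x,x+h)$ and use
$\delta_h(bv_\eps)=b\,\partial_xW+\delta_hb\,\partial_hW$. This gives
\[
\partial_tf+b\,\partial_xf+\delta_hb\,\partial_hf+\Lambda f
=-\frac{2h\,\delta_hb}{1+h^2}f-\frac{\delta_hE}{1+h^2}.
\]
By Proposition~\ref{prop:max}\,(i), $m=\sup_{x,h}|f|$ satisfies
$m'\le2\|b\|_\infty m+2\|E\|_\infty$, and $m(0)=0$. Gronwall's lemma yields
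$m\le C\eps^{1/4}$ on $[0,T]$. Letting $\eps\to0$, we find that for almost every
$t$ the integral of $v(t)$ over every bounded interval vanishes. Hence $v=0$.
\end{proof}

\section{Large time behavior for the Burgers equation}

\begin{lem}\label{lem:L1}
If $u$ is a regular solution on $[0,\infty)$ with $u(0)\in L^1$, then
\[
\|u(t)\|_1\le\|u(0)\|_1,\qquad\|u(t)\|_\infty\le4\|u(0)\|_1\,t^{-1}.
\]
\end{lem}

\begin{proof}
Let $M=\sup|u|$, $\Phi(y)=(y^2+\eps^2)^{1/2}$ and $Q(y)=\int_0^yz\Phi'(z)\,dz$.
Then $|Q(u)|\le M\Phi(u)$. Convexity and \eqref{Lam} give
$\Lambda\Phi(u)\le\Phi'(u)\Lambda u$, so
\[
\partial_t\Phi(u)+\partial_xQ(u)+\Lambda\Phi(u)\le0 .
\]
Integrating against $P_R$ and using \eqref{Poi}, we obtain
\[
\frac d{dt}\int_\R\Phi(u)P_R\,dx\le\frac{M+1}R\int_\R\Phi(u)P_R\,dx .
\]
Apply Gronwall's lemma, let $\eps\to0$, multiply by $\pi R$ and let $R\to\infty$.
Since $\pi RP_R\uparrow1$, this proves the first inequality.

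For the second we may assume $G:=\|u(0)\|_1>0$. Proposition~\ref{prop:max}\,(ii)
with $f=u$ and $g=\int_{-\infty}^xu\,dy$ shows that $m=\|u\|_\infty$ satisfies
$m'\le-m^2/(4G)$. Hence $m(t)\le4G/t$.
\end{proof}

From now on $u_0\in L^1$ satisfies \eqref{data}, and $u_n$, $u$ are the solutions
constructed in Section 3. Since $\|u_n(0)\|_1\le\|\psi\|_1\|u_0\|_1$,
Lemma~\ref{lem:L1}, Fatou's lemma and \eqref{a3} give
\begin{equation}\label{b1}
\|u(t)\|_1\le C,\qquad\|u(t)\|_\infty\le C\min(t^{-1/4},t^{-1})\qquad(t>0).
\end{equation}
In particular, $u(t)\in L^1$ for all $t\ge0$.

\begin{prop}\label{prop:sq}
For $k\ge0$, $p\in\{1,\infty\}$ and $t\ge1/2$,
\[
\|\partial_x^k(u(t)^2)\|_p\le C_k\,t^{-k-2+\frac1p}.
\]
\end{prop}

\begin{proof}
By \eqref{Poi} and \eqref{b1}, the regular solution $u(t/2+\cdot)$ satisfies
\eqref{hyp} with $s=t/2$ and $\eta=C/t$. For large $t$ we have $\eta\le\eps_0$,
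and Proposition~\ref{prop:der} together with \eqref{b1} gives
\[
\|\partial_x^ku(t)\|_\infty\le C_kt^{-k-1}\qquad(k\ge0).
\]
By \eqref{a4}, this extends to all $t\ge1/2$. Next,
\[
\|\partial_x^ku(t)\|_2^2\le\|u(t)\|_1\|\partial_x^{2k}u(t)\|_\infty\le C_kt^{-2k-1}.
\]
The first inequality holds for mollifications of $u(t)$ by integration by parts,
and then for $u(t)$ by Fatou's lemma. The Leibniz rule and the Cauchy--Schwarz
inequality now give the claim.
\end{proof}

\begin{proof}[{\bf Proof of the large time behavior in Theorem~\ref{thm}}]
Each $u_n$ satisfies Duhamel's formula, and $u_n(0)\to u_0$ in $L^1$. By
\eqref{a3}, \eqref{a4} and dominated convergence,
\[
u(t)-P_t*u_0=-\frac12\int_0^{t/2}P_{t-\tau}'*u(\tau)^2\,d\tau
-\frac12\int_{t/2}^tP_{t-\tau}*\partial_x(u(\tau)^2)\,d\tau .
\]
Let $t\ge1$ and $p\in\{1,\infty\}$, and apply $\partial_x^k$. In the first integral
use $\|\partial_x^{k+1}P_{t-\tau}\|_p\le C_kt^{-k-2+1/p}$ and
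$\|u(\tau)^2\|_1\le C\min(\tau^{-1/4},\tau^{-1})$, which follows from \eqref{b1}.
In the second use Proposition~\ref{prop:sq}. The result is
\begin{equation}\label{rate}
\|\partial_x^k(u(t)-P_t*u_0)\|_p\le C_k\,t^{-(1-\frac1p)-k}\,\frac{\log(2+t)}t
\qquad(k\ge0,\ t\ge1).
\end{equation}
By H\"older's inequality, \eqref{rate} holds for all $1\le p\le\infty$.

Scaling and dominated convergence give
\[
t^{1-\frac1p}\Big\|P_t*u_0-P_t\int_\R u_0\,dy\Big\|_p
\le\int_\R|u_0(y)|\,\|P_1(\cdot-y/t)-P_1\|_p\,dy\longrightarrow0
\]
as $t\to\infty$. With \eqref{rate} for $k=0$, this proves \eqref{asym}.

Finally, \eqref{rate} and Young's inequality for $\partial_x^kP_t*u_0$ give
$\|\partial_x^ku(t)\|_p\le C_kt^{-(1-1/p)-k}$ for $t\ge1$ and all integers $k\ge0$.
Given $\alpha>0$, take an integer $k>\alpha$. By Bernstein's inequalities,
\[
\||\nabla|^\alpha u(t)\|_p
\le C\sum_{j\in\mathbb Z}2^{\alpha j}
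\min\big(\|u(t)\|_p,\,2^{-kj}\|\partial_x^ku(t)\|_p\big)
\le Ct^{-(1-\frac1p)-\alpha},
\]
where the sum is split at $2^j=1/t$. This is \eqref{decay}, and
Theorem~\ref{thm} is proved.
\end{proof}

\end{document}
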